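\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=15cm,textheight=23cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Disc}{\operatorname{Disc}}

\title{A Short Proof that Shifted Exponential Polynomials\\
of Large Degree Have Galois Group $S_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_{n,a}$ be the Galois group over $\Q$ of
\[
  F_{n,a}(x)=\sum_{j=0}^{n}\frac{x^j}{(a+j)!}.
\]
Weinbaum showed that, for each integer $a>0$, the degrees $n$ with
$G_{n,a}=S_n$ have natural density one. We give a short proof, which shows
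that only finitely many degrees can be exceptional. In place of zero-density
estimates for $L$-functions, it uses the square class of the discriminant at
one well-chosen prime.
\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification:}
Primary 11R32; Secondary 11R09, 12E05.

\noindent\textit{Key words and phrases:}
Galois groups, trimmed exponentials, Newton polygons, discriminants.

\section{Introduction and outline}

Throughout, $a$ is a fixed positive integer, and ``large'' means large in
terms of $a$. For $n\ge1$ write $N=n+a$ and
\[
  P(x)=P_{n,a}(x)=N!\,F_{n,a}(x)=\sum_{j=0}^n b_jx^j,
  \qquad b_j=\frac{N!}{(a+j)!}.
\]
Then $P$ is a monic polynomial in $\Z[x]$, and $G_{n,a}$ permutes its roots.
Put $C=ab_0=N!/(a-1)!$. The relations $(a+j)b_j=b_{j-1}$ give the
differential equation $xP'+(a-x)P=C-x^{n+1}$. Hence
\begin{equation}\label{eq:key}
  \alpha P'(\alpha)=C-\alpha^{n+1}
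  \qquad\text{for every root $\alpha$ of $P$.}
\end{equation}

For $a=0$, Schur \cite{schur1929,schur1930} found that the group is $A_n$
when $4\mid n$ and $S_n$ otherwise, and Coleman \cite{coleman} reproved this
with Newton polygons. For $a>0$, Shorey and Tijdeman \cite{ST} restricted the
possible degrees of factors. Bary-Soroker and Ben-Porath
\cite[Conjecture~1]{BB} conjectured that the group is always $S_n$, and proved
a probabilistic version in which the degree is small compared with the shift.
Katz and Rivin \cite{KR} asked how often the truncations of a given power
series have group $S_n$. For the present family this was answered by Weinbaum
\cite[Theorem~1.1]{W}, who proved the second assertion below.

\begin{theorem}\label{thm:main}
Let $a>0$ be an integer. Then $G_{n,a}=S_n$ for all sufficiently large $n$.
In particular, $\{n\ge1:G_{n,a}=S_n\}$ has natural density one.
\end{theorem}

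The hardest step in \cite{W} is to exclude a square discriminant when $a$ is
even and $4\mid n$. There the discriminant is computed at primes $p$ with
$N=p+r$ and $0<r<p$, and its square class involves the Legendre symbol of
$r!$. Controlling this symbol takes a count of pairs of exceptional degrees,
the Erd\H{o}s--Selfridge theorem, a bound for character sums over primes, and
Selberg's zero-density estimate.

Our main observation is that this symbol can be avoided. By \eqref{eq:key},
the discriminant is just as easy to compute when $N=mp+r$ with $m$ small, and
$r!$ drops out of its square class whenever $r$ is even. In the hard case,
$m=2$ gives the class of $2\cdot a!$ and $m=4$ gives the class of
$24\cdot a!$. These two integers do not depend on $n$, and they are not both
squares.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
  box/.style={draw,rounded corners,align=center,text width=38mm,
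              minimum height=11mm,font=\footnotesize}]
  \node[box] (irr) at (0,0) {$P$ is irreducible};
  \node[box] (alt) at (0,-1.7) {a cycle of prime length\\and no blocks};
  \node[box] (re) at (4.7,0) {$n\equiv2,3\pmod 4$:\\at most one real root};
  \node[box] (pa) at (9.4,0) {$n\equiv0,1\pmod 4$:\\a prime with $r$ even};
  \node[box] (odd) at (7.05,-1.7) {an odd permutation};
  \node[box] (sym) at (3.5,-3.4) {$G_{n,a}=S_n$};
  \draw[->] (irr)--(alt); \draw[->] (re)--(odd); \draw[->] (pa)--(odd);
  \draw[->] (alt)--(sym); \draw[->] (odd)--(sym);
\end{tikzpicture}
\caption{The steps of the argument, each valid for all large $n$.}
\label{fig:plan}
\end{figure}

Figure~\ref{fig:plan} shows the plan. Section~\ref{sec:irr} proves
irreducibility directly, without the theorems of Shorey--Tijdeman or the
refinements of Sylvester's theorem used in \cite{W}. Section~\ref{sec:prim}
shows that $A_n\le G_{n,a}$, and Section~\ref{sec:odd} finds an odd
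permutation. Besides quadratic reciprocity and basic facts about $p$-adic
fields \cite{cassels}, we quote three classical theorems.
\begin{itemize}
\item \emph{The prime number theorem for progressions} \cite{davenport}. For
fixed coprime positive integers $u$ and $w$, the number of primes $p\le x$
with $p\equiv u\pmod w$ is asymptotic to $x/(\varphi(w)\log x)$.
\item \emph{The Enestr\"om--Kakeya theorem} \cite{ASV}. If $d\ge1$ and
$c_0,\dots,c_d>0$, then every complex root $z$ of $\sum c_jx^j$ satisfies
$\min_j c_j/c_{j+1}\le|z|\le\max_j c_j/c_{j+1}$.
\item \emph{Jordan's theorem} \cite[Theorem~3.3E]{DM}. A primitive subgroup of
$S_n$ that contains a cycle of prime length $q\le n-3$ contains $A_n$.
\end{itemize}

\subsection*{Attribution}
The three-part plan is Weinbaum's, and Section~\ref{sec:prim} is a condensed
form of the argument in \cite[\S3]{W}. The cases $m=1,2$ of
Lemma~\ref{lem:polygon}, the statement of Lemma~\ref{lem:real}, and the case
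$m=1$ of Lemma~\ref{lem:disc} are also essentially in \cite{W}; our proofs of
the last two are different. Lemma~\ref{lem:factor} is a crude form of Schur's
method \cite{schur1929}, which is refined in \cite{ST}. Treating factors
according to the range of their degree follows Filaseta and Lam \cite{FL}, and
the binomial estimate in Lemma~\ref{lem:degree} is from Erd\H{o}s
\cite{erdos}. Computing a discriminant from a differential equation is the
classical method for $a=0$; see \cite{coleman}. To our knowledge, the new
points are the evaluation of the discriminant for $m>1$, with $r$ chosen even,
and the use of Lemma~\ref{lem:coprime} to remove factors of bounded degree. No
result of \cite{W} is assumed.

\section{Irreducibility in Large Degree}\label{sec:irr}

The goal of this section is the following.

\begin{theorem}\label{thm:irr}
For all large $n$, the polynomial $P$ is irreducible over $\Q$.
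\end{theorem}

The proof has three steps.
\begin{enumerate}
\item A prime close to $n$ shows that a factor of degree $k\le n/2$ has
$k=o(n)$.
\item The prime divisors of $\binom Nk$ then show that $k$ is bounded.
\item This leaves finitely many possible factors, and each occurs for at most
one $n$.
\end{enumerate}

\subsection{One Newton Polygon}

We extend the valuation $v_p$ to $\overline{\Q}_p$, with $v_p(p)=1$. A
\emph{unit root} of $P$ is a root of valuation $0$. Roots are counted with
multiplicity.

\begin{definition}
Let $m\in\{1,2,3,4\}$. A prime $p\ge5$ has \emph{level $m$} if
\[
  \frac{N}{m+1}<p\le\frac nm .
\]
Equivalently, $N=mp+r$ with $a\le r<p$.
\end{definition}

By the prime number theorem, primes of all four levels exist when $n$ is
large. At a prime of level $m$ we have $a<p$ and $N<p^2$, so $v_p(C)=m$.

\begin{lemma}\label{lem:polygon}
Let $p$ have level $m$, and put $r=N-mp$. Then the roots of $P$ in
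$\overline{\Q}_p$ consist of
\begin{itemize}
\item $p-a$ roots of valuation $1/(p-a)$, which are the roots of an Eisenstein
polynomial over $\Q_p$;
\item $(m-1)p$ roots of valuation $1/p$;
\item $r$ unit roots, whose product is congruent to $(-1)^r\,r!$ modulo $p$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $v_p(b_j)=m-\lfloor(a+j)/p\rfloor$. So the Newton polygon is the
broken line through
\[
  (0,m),\quad(p-a,\,m-1),\quad(mp-a,\,0),\quad(n,0),
\]
which gives the valuations. The roots of any one valuation are the roots of a
monic factor of $P$ in $\Z_p[x]$. The first such factor reduces to $x^{p-a}$
and its constant term has valuation $1$, so it is Eisenstein. If $h$ is the
factor with the unit roots, then $P\equiv x^{n-r}h\pmod p$. Hence
\[
  h(0)\equiv b_{n-r}=(mp+1)\cdots(mp+r)\equiv r!\pmod p. \qedhere
\]
\end{proof}

\subsection{Bounding the Degree of a Factor}

\begin{lemma}\label{lem:factor}
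Let $g\in\Z[x]$ be a monic factor of $P$ of degree $k\ge1$, and let $p$ be any
prime. Then $v_p(g(0))\le ak/(p-1)$. Moreover, if $p\mid\binom Nk$, then
$p\le ak+1$.
\end{lemma}

\begin{proof}
For $j\ge1$, Legendre's formula gives
\[
  v_p((a+j)!)\le\frac{a+j-1}{p-1}\le\frac{aj}{p-1}.
\]
If $v_p(\alpha)>a/(p-1)$, then all terms of $F_{n,a}(\alpha)$ other than
$1/a!$ have positive valuation, so $\alpha$ is not a root. Summing over the
$k$ roots of $g$ proves the first claim.

If $p\mid\binom Nk$, then $p$ divides $b_{n-k}=k!\binom Nk$, and hence every
$b_j$ with $j\le n-k$. Thus $x^{n-k+1}$ divides $P$ modulo $p$. Since $P/g$ is
monic of degree $n-k$, it follows that $p\mid g(0)$. The first claim now gives
$1\le ak/(p-1)$.
\end{proof}

\begin{lemma}\label{lem:degree}
There is an integer $K=K(a)$ such that, for large $n$, every monic factor
$g\in\Z[x]$ of $P$ of degree $1\le k\le n/2$ has $k\le K$.
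\end{lemma}

\begin{proof}
Let $p$ be the largest prime not exceeding $n$. Then $p\sim n$, so for large
$n$ it has level $1$ and $p-a>n/2$. The Eisenstein factor in
Lemma~\ref{lem:polygon} is irreducible over $\Q_p$ and has degree greater than
$k$, so it divides $P/g$. Therefore
\begin{equation}\label{eq:small}
  k\le n-(p-a)=o(N).
\end{equation}

By Legendre's formula, every prime power dividing $\binom Nk$ is at most $N$.
So Lemma~\ref{lem:factor} gives
\[
  \Bigl(\frac Nk\Bigr)^k\le\binom Nk\le N^{\pi(ak+1)}.
\]
Since $\pi(x)=O(x/\log x)$, there is $c=c(a)>0$ with $\pi(ak+1)\log k\le ck$
for all $k\ge1$. Put $s=\log k$ and $t=\log(N/k)$. Taking logarithms above and
multiplying by $s/k$, we get $st\le c(s+t)$. By \eqref{eq:small}, $t\ge2c$ for
large $n$. Then $s\le ct/(t-c)\le2c$, so $k\le e^{2c}$.
\end{proof}

\subsection{Factors of Bounded Degree}

\begin{lemma}\label{lem:coprime}
Every complex root $\alpha$ of $F_{n,a}$ satisfies $a+1\le|\alpha|\le n+a$. If
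$n<n'$, then $F_{n,a}$ and $F_{n',a}$ have no common root.
\end{lemma}

\begin{proof}
The ratios of consecutive coefficients of $F_{n,a}$ are $a+1,\dots,a+n$, so
the first claim is the Enestr\"om--Kakeya theorem. Next,
\[
  F_{n',a}(x)-F_{n,a}(x)=x^{n+1}F_{n'-n-1,\,n+a+1}(x).
\]
The last factor is either a nonzero constant or, by the first claim, has only
roots of modulus at least $n+a+2$. So the right side does not vanish at any
root of $F_{n,a}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
Suppose that $n$ is large and $P$ is reducible. By Gauss's lemma and
Lemma~\ref{lem:degree}, $P$ has a nonconstant monic factor $g\in\Z[x]$ of
degree at most $K$. By Lemma~\ref{lem:factor}, $g(0)$ divides
$M=((aK+1)!)^{aK}$. The complex roots of $g$ all have modulus greater than
$1$, so each has modulus at most $M$. The degree and coefficients of $g$ are
thus bounded, and $g$ belongs to a finite set depending only on $a$. By
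Lemma~\ref{lem:coprime}, each member of this set divides $P_{n,a}$ for at most
one $n$.
\end{proof}

\section{Primitivity and the Alternating Group}\label{sec:prim}

\begin{theorem}\label{thm:alt}
For all large $n$, the group $G_{n,a}$ is primitive and contains $A_n$.
\end{theorem}

In this section $n$ is large, so $G_{n,a}$ is transitive by
Theorem~\ref{thm:irr}. As usual, we regard the Galois groups of $P$ over
$p$-adic fields as subgroups of $G_{n,a}$. We need one prime of level $2$ and
one of level $1$.

\begin{lemma}\label{lem:cycle}
If $q$ is a prime of level $2$, then $G_{n,a}$ contains a $q$-cycle.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:polygon}, some root has valuation $1/q$. So $q$ divides the
order of $\Gal(P/\Q_q)$, and this group has an element $\sigma$ of order $q$.
It preserves the three sets of roots in that lemma, which have sizes $q-a$,
$q$ and $r$. The first and third sizes are less than $q$, so $\sigma$ fixes
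those roots and is a $q$-cycle.
\end{proof}

\begin{lemma}\label{lem:stab}
The stabilizer in $G_{n,a}$ of some root has an orbit of size greater than
$n/2$.
\end{lemma}

\begin{proof}
Take a prime $p$ of level $1$ with $p-a>n/2$, as in Lemma~\ref{lem:degree}.
Since $r\ge a\ge1$, there is a unit root $\beta$. As $p\mid C$, equation
\eqref{eq:key} shows that $P'(\beta)$ is a unit. By Hensel's lemma,
$\Q_p(\beta)$ is unramified over $\Q_p$. The Eisenstein factor therefore stays
irreducible over $\Q_p(\beta)$, and $\Gal(P/\Q_p(\beta))$ is transitive on its
$p-a$ roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
Let $q$ have level $2$, so that $n/3<q\le n/2$, and let $\sigma\in G_{n,a}$ be
a $q$-cycle. Suppose $G_{n,a}$ preserves a partition into blocks of size $b$,
where $1<b<n$. If $\sigma$ moved a block, it would move $q$ blocks and hence
at least $qb>q$ roots. So $\sigma$ preserves each block, and its orbit of size
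$q$ lies inside one of them. Thus $b>n/3$, and there are exactly two blocks.
The stabilizer of a root then preserves both, contrary to
Lemma~\ref{lem:stab}. Hence $G_{n,a}$ is primitive, and Jordan's theorem
applies to $\sigma$.
\end{proof}

\section{Finding an Odd Permutation}\label{sec:odd}

It remains to show that $G_{n,a}\ne A_n$, or equivalently that $D=\Disc(P)$ is
not a rational square. We apply \eqref{eq:key} over the reals when
$n\equiv2,3\pmod4$, and over $\Q_p$ when $n\equiv0,1\pmod4$. Again $n$ is
large, so $P$ is irreducible and its roots are simple.

\subsection{The Case \texorpdfstring{$n\equiv2,3\pmod4$}{n = 2, 3 mod 4}}

\begin{lemma}\label{lem:real}
The polynomial $P$ has at most one real root. Consequently, complex
conjugation is an odd permutation of the roots when $n\equiv2,3\pmod4$.
\end{lemma}

\begin{proof}
The coefficients are positive, so all real roots are negative. Suppose there
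are at least two, and let $\beta<\alpha<0$ be the largest two. Then
$P'(\alpha)>0>P'(\beta)$, and \eqref{eq:key} gives
\[
  \beta^{n+1}<C<\alpha^{n+1}.
\]
Since $C>0$, the exponent $n+1$ is even. But then $\beta^{n+1}>\alpha^{n+1}$,
a contradiction. Complex conjugation is therefore a product of
$\lfloor n/2\rfloor$ transpositions.
\end{proof}

\subsection{The Case \texorpdfstring{$n\equiv0,1\pmod4$}{n = 0, 1 mod 4}}

\begin{lemma}\label{lem:disc}
Let $n\equiv0,1\pmod 4$, and let $p$ have level $m$, where $m\equiv N\pmod2$.
Then the class of $D$ in $\Q_p^\times/\Q_p^{\times2}$ is that of
\[
  \begin{cases}
    -a & \text{if } n\equiv1\pmod4,\\
    (-p)^m\,m!\,a! & \text{if } n\equiv0\pmod4.
  \end{cases}
\]
\end{lemma}

\begin{proof}
Since $\binom n2$ is even, $D=\prod_\alpha P'(\alpha)$, where $\alpha$ runs
over the roots. Also $\prod_\alpha\alpha=(-1)^nC/a$. Multiplying
\eqref{eq:key} over all roots gives
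\begin{equation}\label{eq:disc}
  D=(-1)^n\,\frac aC\prod_\alpha\bigl(C-\alpha^{n+1}\bigr).
\end{equation}
For nonzero $x,y\in\overline{\Q}_p$, write $x\approx y$ if $v_p(x/y-1)>0$.
Such relations can be multiplied. If $x\approx y$ and both lie in $\Q_p$, then
$x/y\in1+p\Z_p$ is a square in $\Q_p$, because $p$ is odd.

The hypothesis on $m$ makes $r=N-mp$ even. By Lemma~\ref{lem:polygon}, each of
the $n-r$ nonunit roots satisfies
\[
  v_p(\alpha^{n+1})\ge\frac{n+1}p>m=v_p(C),
\]
so $C-\alpha^{n+1}\approx C$. Each of the $r$ unit roots satisfies
$C-\alpha^{n+1}\approx-\alpha^{n+1}$, and the product of these roots is
$\approx r!$. Thus \eqref{eq:disc} becomes
\[
  D\approx(-1)^n\,a\,C^{\,n-r-1}\,(r!)^{n+1}.
\]
If $n$ is odd, then $n-r-1$ and $n+1$ are even, and $D$ has the class of $-a$.
If $n$ is even, they are both odd, and $D$ has the class of
$aC\,r!=a^2\,N!\,r!/a!$. Separating the multiples of $p$ in $N!$ and using
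Wilson's theorem, we find
\[
  N!\approx p^m\,m!\,\bigl((p-1)!\bigr)^m\,r!\approx(-p)^m\,m!\,r!.
\]
The two factors $r!$ form a square, and the class of $(-p)^m\,m!\,a!$ remains.
\end{proof}

\begin{lemma}\label{lem:primes}
Fix $m\in\{1,2,3,4\}$ and an integer $d$ that is not a square. For all $n$
large in terms of $a$ and $d$, there is a prime $p$ of level $m$ such that $d$
is not a square in $\Q_p$.
\end{lemma}

\begin{proof}
By quadratic reciprocity, $\bigl(\frac dp\bigr)=-1$ for all primes $p$ in some
reduced residue class modulo $4|d|$. By the prime number theorem for that
progression, the interval $\bigl(\frac{n+a}{m+1},\frac nm\bigr]$ contains such
a prime once $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be large. Theorem~\ref{thm:alt} gives $A_n\le G_{n,a}$, and
Lemma~\ref{lem:real} finishes the proof when $n\equiv2,3\pmod4$. Otherwise it
suffices to find one prime $p$ at which the class in Lemma~\ref{lem:disc} is
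nontrivial.
\begin{itemize}
\item If $n\equiv1\pmod4$, take $m\in\{1,2\}$ with $m\equiv N\pmod2$, and apply
Lemma~\ref{lem:primes} with $d=-a$.
\item If $n\equiv0\pmod4$ and $a$ is odd, take any prime of level $1$. Then
$-p\,a!$ has valuation $1$, so it is not a square in $\Q_p$.
\item If $n\equiv0\pmod4$ and $a$ is even, choose $m\in\{2,4\}$ such that
$d=m!\,a!$ is not a square. This is possible because $4!/2!=12$ is not a
square. Since $(-p)^m$ is a square, Lemma~\ref{lem:primes} supplies the prime.
\end{itemize}
In each case $D$ is not a square in $\Q_p$, and hence not in $\Q$. Therefore
$G_{n,a}=S_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASV}
N. Anderson, E. B. Saff and R. S. Varga,
\emph{On the Enestr\"om--Kakeya theorem and its sharpness},
Linear Algebra Appl. \textbf{28} (1979), 5--16.

\bibitem{BB}
L. Bary-Soroker and O. Ben-Porath,
\emph{On the Galois theory of generalized Laguerre polynomials and trimmed
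exponential}, Acta Arith. \textbf{200} (2021), 183--196.

\bibitem{cassels}
J. W. S. Cassels, \emph{Local Fields}, Cambridge University Press, 1986.

\bibitem{coleman}
R. F. Coleman,
\emph{On the Galois groups of the exponential Taylor polynomials},
Enseign. Math. \textbf{33} (1987), 183--189.

\bibitem{davenport}
H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem{DM}
J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer, 1996.

\bibitem{erdos}
P. Erd\H{o}s, \emph{A theorem of Sylvester and Schur},
J. London Math. Soc. \textbf{9} (1934), 282--288.

\bibitem{FL}
M. Filaseta and T.-Y. Lam,
\emph{On the irreducibility of the generalized Laguerre polynomials},
Acta Arith. \textbf{105} (2002), 177--182.

\bibitem{KR}
N. M. Katz and I. Rivin, \emph{Speculations in Galois theory}, in
\emph{Algebraic Geometry and the Langlands Program: A Volume in Honour of
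G\'erard Laumon}, Simons Symposia, Springer, to appear.

\bibitem{schur1929}
I. Schur, \emph{Einige S\"atze \"uber Primzahlen mit Anwendungen auf
Irreduzibilit\"atsfragen, I, II}, Sitzungsber. Preuss. Akad. Wiss.
Phys.-Math. Kl. (1929), 125--136, 370--391.

\bibitem{schur1930}
I. Schur, \emph{Gleichungen ohne Affekt}, Sitzungsber. Preuss. Akad. Wiss.
Phys.-Math. Kl. (1930), 443--449.

\bibitem{ST}
T. N. Shorey and R. Tijdeman,
\emph{Generalizations of some irreducibility results by Schur},
Acta Arith. \textbf{145} (2010), 341--371.

\bibitem{W}
S. Weinbaum, \emph{Galois groups of shifted exponential polynomials},
arXiv:2610.26873 (2026).

\end{thebibliography}
\end{document}
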